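# Undecidability for History-Deterministic Pushdown Automata based on Breakpoints and Classification Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we answer five questions on history-deterministic pushdown automata (HD-PDAs) left open by Guha, Jecker, Lehtinen and Zimmermann. We show that equivalence of HD-PDAs is undecidable, so Sénizergues' theorem does not extend to them. It is also undecidable whether an HD-PDA has a deterministic equivalent. Neither the succinctness gap from nondeterministic to history-deterministic automata nor the gap from history-deterministic to deterministic automata has a computable bound. Finally, some HD-PDA recognizes a language for which no pushdown automaton has a computable resolver. The main tool has a parallel in tree-based automata learning: a faulty computation is classified by its least breakpoint. All results carry over to infinite words.

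## 1 Introduction

An automaton is *history-deterministic* if its nondeterminism can be resolved without knowing the rest of the input. A function that makes the choices is called a *resolver*. Such automata can replace deterministic ones in games and in synthesis [8], and they have been studied intensively [2]. For finite-state automata the price is moderate: resolvers need only finite memory, and determinization is at most exponential [11].

For pushdown automata (PDAs), history-determinism adds expressive power. Lehtinen and Zimmermann [12] proved this for infinite words, and Guha, Jecker, Lehtinen and Zimmermann [6] proved it for finite words. History-deterministic PDAs (HD-PDAs) nevertheless resemble deterministic ones (DPDAs) in that universality and games remain decidable. It is shown in [6] that HD-PDAs can be exponentially smaller than DPDAs, that PDAs can be doubly exponentially smaller than HD-PDAs, and that some HD-PDA has no resolver implemented by a pushdown transducer.

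The following questions were raised in [6] and, to our knowledge, have remained open.

- **Q1.** Equivalence is decidable for DPDAs [18] and undecidable for PDAs. Is it decidable for HD-PDAs?
- **Q2.** Is it decidable whether a given HD-PDA has an equivalent DPDA?
- **Q3.** The succinctness gap between PDAs and DPDAs is uncomputable [19, 7]. Which of the two gaps on either side of HD-PDAs is uncomputable?
- **Q4.** Does every HD-PDA have a computable resolver?
- **Q5.** Is every language of an HD-PDA recognized by some PDA with a pushdown resolver?

The classical undecidability proofs for PDAs do not apply here. They let the automaton guess where a computation is about to go wrong, which a resolver cannot know. On infinite words, equivalence is already undecidable for deterministic Büchi one-counter automata [1]. That result depends on the Büchi condition, since the problem is decidable for deterministic weak pushdown automata [14].

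Our construction resembles one step of the tree-based Büchi automata learner of Li, Chen, Zhang and Liu [13], which builds on [10, 17]. Given a counterexample, that learner finds the least index at which two consecutive evaluations disagree, and it records this one disagreement in a classification tree. We use the least disagreement to drive a resolver. Our automaton stores a purported computation and then chooses one of three shifted readings of it. Each reading under-approximates the set of acceptable continuations, and the least breakpoint determines which one contains the other two. The automaton cannot locate this breakpoint, but a resolver can.

The idea of choosing the largest of several nested options comes from [6], where the options are two counters. Here we use lexicographically ordered tuples, arranged so that their order reveals whether a whole computation is correct.

In summary, we prove the following. (1) Equivalence of HD-PDAs is undecidable (Q1). (2) Determinizability of HD-PDAs is undecidable (Q2). (3) Both succinctness gaps are uncomputable (Q3). (4) For some language of an HD-PDA, no PDA has a computable resolver (Q4 and Q5). (5) The same statements hold on infinite words. The proofs of the lemmas are given in the appendix.

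## 2 Preliminaries

We write $x^R$ for the reversal of a word $x$. Tuples in $(\mathbb N\cup\{\infty\})^m$ are ordered lexicographically. Since this order is linear, the upward closed subsets of $\mathbb N^m$ are linearly ordered by inclusion.

A *PDA* $P=(Q,\Sigma,\Gamma,q_0,\Delta,F)$ has a finite set $\Delta$ of transitions. A transition reads a letter or $\epsilon$, changes the state, and replaces the top stack symbol by at most two symbols. The bottom symbol $\bot$ is never removed. A *run* is a sequence of transitions that can be executed from the configuration $(q_0,\bot)$, and it is *accepting* if it ends in a state of $F$. The language $L(P)$ consists of the words read by accepting runs. The *size* of $P$ is $|Q|+|\Gamma|$. DPDAs are defined as usual [9], and their languages are called *DCFLs*.

An *$\omega$-PDA* has a parity condition in place of $F$. Its accepting runs must read the whole infinite input.

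**Definition 1 (Resolver [6, 12]).** A function $\rho:\Delta^*\times\Sigma\to\Delta$ builds a sequence $\pi$ of transitions on an input word as follows. While some letter is unread, it appends $\rho(\pi,\alpha)$ to $\pi$, where $\alpha$ is the first unread letter. We call $\rho$ a *resolver* if it builds an accepting run on every word of $L(P)$. An *HD-PDA* is a PDA that has a resolver.

If $uv\in L(P)$, then the run built on $u$ is a prefix of the run built on $uv$. Every DCFL is recognized by an HD-PDA [6].

The *gap* from a class $\mathcal A$ of automata to a class $\mathcal B$ is *computable* if there is a computable function $f$ with the following property: every automaton of size $n$ in $\mathcal A$ that has an equivalent in $\mathcal B$ has one of size at most $f(n)$.

We use three classical results.

**Lemma 1 (Ogden [16]).** From a context-free grammar with start symbol $S$, one can compute a number $N$ with the following property. If at least $N$ positions of a generated word $z$ are marked, then $z=z_1z_2z_3z_4z_5$, where

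- $S\Rightarrow^* z_1Xz_5$, $X\Rightarrow^* z_2Xz_4$ and $X\Rightarrow^* z_3$ for some nonterminal $X$;
- $z_3$ contains a marked position;
- $z_1$ and $z_2$ both contain marked positions, or $z_4$ and $z_5$ both do.

**Lemma 2 ([5, 9]).** DCFLs are effectively closed under intersection with regular languages, right quotient by regular languages, and the operation $\mathrm{MIN}(L)=\{u\in L\mid \text{no proper prefix of } u \text{ is in } L\}$.

A set of configurations is *regular* if, for each state, its stack contents form a regular language. We test configurations by fixed suffixes, which play the role of the experiments in [13].

**Lemma 3 (Experiments [3, 9]).** Let $P$ be a PDA and $z$ a finite word, or let $P$ be an $\omega$-PDA and $z$ an ultimately periodic word.

1. The set of configurations from which $z$ is accepted is effectively regular.
2. For a regular set $Z$ of configurations, one can annotate the stack symbols of $P$, without changing its choices, so that the state and the top symbol tell whether the configuration is in $Z$. In particular, the set of words on which some run ends in $Z$ is effectively context-free.

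Our source of undecidability is the arithmetic encoding of counter machines.

**Definition 2 (Conway Function [4]).** A *Conway function* is a partial function $g(n)=\mu(n)\cdot n$ on the positive integers. Here $\mu(n)$ is a positive rational or undefined, and it depends only on $n$ modulo a fixed number. The *orbit* of $t$ is the sequence $t_1=t$, $t_{i+1}=g(t_i)$. It is *finite* if it reaches a number on which $g$ is undefined.

**Lemma 4 ([15, 4]).**

1. It is undecidable whether the orbit of $t$ under $g$ is finite, even for instances $(g,t)$ whose orbit is either finite or unbounded.
2. There are a Conway function and distinct numbers $h_0,h_1$ outside its domain with the following property. Let $A_\sigma$ be the set of numbers whose orbit ends in $h_\sigma$. Then $A_0\cup A_1$ is $\Sigma^0_1$-hard, and no decidable set contains $A_1$ and is disjoint from $A_0$.

## 3 A Framework based on Breakpoints

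**Overview of the framework:** The input consists of a purported computation, a separator, and a tuple of numbers. The automaton stores the computation on its stack. At the separator it chooses a *track*, which is a way of reading the stack as a tuple. It then compares this tuple with the input tuple. The choice of the track is its only nondeterministic step.

**Traces:** Let $\Lambda$ be a finite set of positive rationals, which we also use as letters.

**Definition 3 (Trace and Breakpoint).** A *trace* with $m\ge 1$ blocks is a word

$$x=\lambda_1a^{n_1}\,\lambda_2a^{n_2}\cdots\lambda_ma^{n_m},\qquad \lambda_i\in\Lambda,\quad n_i\ge1,\quad n_1=1 .$$

An index $i<m$ is a *breakpoint* if $n_{i+1}\ne\lambda_in_i$. It is *short* if $n_{i+1}<\lambda_in_i$, and *long* otherwise. A trace without breakpoints is *exact*.

**Tracks:** Fix a positive integer $K$ such that $K\lambda$ and $K/\lambda$ are integers for all $\lambda\in\Lambda$. The three tracks of $x$ are

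$$
\begin{aligned}
\mathsf{lag}(x)&=K\cdot(1,\ \lambda_1n_1,\ \dots,\ \lambda_{m-1}n_{m-1}),\\
\mathsf{mid}(x)&=K\cdot(n_1,\ n_2,\ \dots,\ n_m),\\
\mathsf{lead}(x)&=K\cdot(n_2/\lambda_1,\ \dots,\ n_m/\lambda_{m-1},\ \infty).
\end{aligned}
$$

Thus $\mathsf{lag}$ predicts each block from the previous one, and $\mathsf{lead}$ reconstructs it from the next one. Each track uses each block at most once, so it can be produced while $x$ is popped. The tracks define three upward closed subsets of $\mathbb N^m$:

$$
\begin{aligned}
U_{\mathsf{lag}}(x)&=\{w\mid w>\mathsf{lag}(x)\},\\
U_{\mathsf{mid}}(x)&=\{w\mid w\ge\mathsf{mid}(x)\},\\
U_{\mathsf{lead}}(x)&=\{w\mid w>\mathsf{lead}(x)\}.
\end{aligned}
$$

Only the inequality for $\mathsf{mid}$ is non-strict. We put $E(x)=U_{\mathsf{lag}}(x)\cup U_{\mathsf{lead}}(x)$.

**Classification tree:** Consider the tree whose experiment at depth $i$ compares $n_{i+1}$ with $\lambda_in_i$. The outcome "short" leads to a leaf labeled $\mathsf{lead}$, the outcome "long" leads to a leaf labeled $\mathsf{lag}$, and equality leads to the next experiment. A trace that passes all its experiments gets the label $\mathsf{mid}$. The next lemma shows that the label names the largest of the three sets.

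**Lemma 5 (Least Breakpoint).** Let $x$ be a trace.

1. If its least breakpoint is short, then $\mathsf{lead}(x)<\mathsf{mid}(x)<\mathsf{lag}(x)$.
2. If its least breakpoint is long, then $\mathsf{lag}(x)<\mathsf{mid}(x)<\mathsf{lead}(x)$.
3. If it is exact, then $\mathsf{mid}(x)=\mathsf{lag}(x)<\mathsf{lead}(x)$.

Consequently, $U_{\mathsf{mid}}(x)\subseteq E(x)$ if $x$ is not exact, and $\mathsf{mid}(x)\notin E(x)$ if $x$ is exact.

*Example 1.* Let $\Lambda=\{2\}$ and $K=2$.

| $(n_1,n_2,n_3)$ | least breakpoint | $\mathsf{lag}$ | $\mathsf{mid}$ | $\mathsf{lead}$ | largest set |
|---|---|---|---|---|---|
| $(1,2,3)$ | 2, short | $(2,4,8)$ | $(2,4,6)$ | $(2,3,\infty)$ | $U_{\mathsf{lead}}$ |
| $(1,2,4)$ | none | $(2,4,8)$ | $(2,4,8)$ | $(2,4,\infty)$ | $U_{\mathsf{mid}}$ |
| $(1,2,5)$ | 2, long | $(2,4,8)$ | $(2,4,10)$ | $(2,5,\infty)$ | $U_{\mathsf{lag}}$ |

**From tracks to automata:** We identify a tuple $w=(k_1,\dots,k_m)$ with the word $a^{k_1}b\cdots a^{k_m}b$, and we use $\dashv$ as an end marker. For a regular set $R$ of traces and a nonempty set $\Theta\subseteq\{\mathsf{lag},\mathsf{mid},\mathsf{lead}\}$, let

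$$L(R,\Theta)=\{\,x^R\,\#\,w\dashv\ \mid\ x\in R,\ w\in U_\theta(x)\text{ for some }\theta\in\Theta\,\}.$$

In every word of this language, the number of letters from $\Lambda$ equals the number of letters $b$.

**Lemma 6.** From $R$ and $\Theta$ one can compute an HD-PDA for $L(R,\Theta)$.

## 4 Equivalence of HD-PDAs

Fix $g$, $\mu$, $h_0$ and $h_1$ as in Lem. 4(2). We encode the orbits that end in $h_0$ or $h_1$ in reverse order.

**Definition 4 (Backward Trace).** A trace with $m\ge2$ blocks is a *backward trace of type* $\sigma\in\{0,1\}$ if

- $\lambda_1=h_\sigma$ and $\lambda_m=1$, and
- for $2\le i<m$, the value $\mu(n_{i+1})$ is defined and $\lambda_i=1/\mu(n_{i+1})$.

Its *origin* is $n_m$.

The backward traces form a regular set over a finite alphabet, because $\mu$ is periodic. A backward trace of type $\sigma$ is exact iff $n_2=h_\sigma$ and $n_i=g(n_{i+1})$ for $2\le i<m$. Hence

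$$t\in A_\sigma\iff\text{there is an exact backward trace of type }\sigma\text{ with origin }t.\tag{1}$$

**Theorem 1 (Equivalence).** Equivalence of HD-PDAs is undecidable. More precisely, it is $\Pi^0_1$-complete, even for automata that make one nondeterministic choice per run.

*Proof.* Given $t$, let $R_t$ be the regular set of backward traces with origin $t$. Lem. 6 gives HD-PDAs for

$$L(R_t,\{\mathsf{lag},\mathsf{lead}\})\quad\text{and}\quad L(R_t,\{\mathsf{lag},\mathsf{mid},\mathsf{lead}\}).$$

By Lem. 5, these languages are equal iff $R_t$ contains no exact trace. By (1), this holds iff $t\notin A_0\cup A_1$. For the upper bound, inequivalence of PDAs is recursively enumerable. ∎

Both automata are history-deterministic for every $t$. Their resolvers only compare tracks, so they run in polynomial time.

## 5 Determinization and Succinctness

In this section, $(g,t)$ ranges over the instances of Lem. 4(1). We treat the step from HD-PDAs to DPDAs in Sec. 5.1 and the step from PDAs to HD-PDAs in Sec. 5.2.

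**Definition 5 (Forward Trace).** A trace is a *forward trace* of $(g,t)$ if $\lambda_1=t$ and, for $2\le i\le m$, the value $\mu(n_i)$ is defined and equals $\lambda_i$. We write $R_{g,t}$ for the regular set of forward traces.

The block lengths of an exact forward trace are $1,t_1,\dots,t_{m-1}$. If the orbit is infinite, every $m$ occurs. If it is finite with $h$ elements, exactly the values $m\le h$ occur. In the latter case, a bounded prefix of a trace suffices to classify it.

**Lemma 7 (Finite Classification).** Suppose the orbit is finite. Then there is a number $\ell$ such that every $x\in R_{g,t}$ with $|x|\ge\ell$ has a breakpoint. Moreover, the first $\ell$ letters of $x$ determine its least breakpoint and whether that breakpoint is short or long.

### 5.1 From HD-PDAs to DPDAs

Let $L_1(g,t)=L(R_{g,t},\{\mathsf{lag},\mathsf{mid}\})$. When the orbit is finite, the finite control can take over the work of the resolver. Part 2 of the next lemma shows that this requires a large automaton.

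**Lemma 8.**

1. If the orbit is finite, then $L_1(g,t)$ is a DCFL.
2. From any DPDA $D$ one can compute a number $N(D)$ with the following property. If $D$ recognizes $L_1(g,t)$, then every exact forward trace with $m$ blocks satisfies $n_i<N(D)$ for $1<i<m$.

**Theorem 2 (Determinization).** It is undecidable whether a given HD-PDA has an equivalent DPDA. The gap from HD-PDAs to DPDAs is not computable.

*Proof.* Lem. 6 gives an HD-PDA $P$ for $L_1(g,t)$. An infinite orbit is unbounded, so by Lem. 8 this language is a DCFL iff the orbit is finite. This proves the first claim.

Suppose a computable function $f$ bounds the gap. Let $n$ be the size of $P$. Compute the maximum $N$ of $N(D)$ over the finitely many DPDAs $D$ of size at most $f(n)$ over the alphabet of $P$. If the orbit is finite with $h$ elements, then $t_1,\dots,t_{h-2}$ are distinct positive integers below $N$, so $h\le N+1$. Thus $N+1$ iterations of $g$ decide finiteness, contradicting Lem. 4(1). ∎

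### 5.2 From PDAs to HD-PDAs

For the other gap we adapt Valiant's separation of unambiguous from deterministic automata [19]. Let

$$
\begin{aligned}
L_2(g,t)={}&\{x\dashv\ \mid x\in R_{g,t}\text{ has no odd breakpoint}\}\\
{}\cup{}&\{x\,\#\dashv\ \mid x\in R_{g,t}\text{ has no even breakpoint}\}.
\end{aligned}
$$

After an exact trace, a resolver must be in a single configuration that passes both experiments $\dashv$ and $\#\dashv$.

**Lemma 9.**

1. A PDA for $L_2(g,t)$ can be computed from $(g,t)$. If the orbit is finite, then $L_2(g,t)$ is a DCFL.
2. From any PDA $P$ one can compute a number $N'(P)$ with the following property. If $P$ is an HD-PDA for $L_2(g,t)$ and the orbit is finite with $h$ elements, then $h<N'(P)$.

**Theorem 3 (Succinctness).** The gap from PDAs to HD-PDAs is not computable, even for PDAs that recognize DCFLs.

*Proof.* By Lem. 9(1), a computable bound on the gap would give a computable size bound for an HD-PDA recognizing $L_2(g,t)$ whenever the orbit is finite. The maximum of $N'(P)$ over all PDAs within this size bound would then bound the length of a finite orbit. This contradicts Lem. 4(1). ∎

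## 6 Complexity of Resolvers

So far the resolver has seen the whole trace before it chooses. We now add a choice that has to be made when only the origin is known.

Fix again the Conway function of Lem. 4(2). A word $y=c^id^je^k$ with $i,j,k\ge1$ *passes test* $0$ if $i=k$, and it *passes test* $1$ if $j=k$. For a backward trace $x$ with origin $t$, write $x^R=a^t\hat x$. The word $\hat x$ starts with the letter $\lambda_m$.

**Definition 6.** The language $L_3$ consists of the words $a^t\,y\,\hat x\,\#\,w\dashv$ such that $y\in c^+d^+e^+$, the word $x$ is a backward trace with origin $t$ and some type $\sigma$, and

- $w\in E(x)$, or
- $w\in U_{\mathsf{mid}}(x)$ and $y$ passes test $\sigma$.By Lem. 5, the second condition matters only if $x$ is exact. In that case $t\in A_\sigma$, so the origin determines which test is needed.

**Lemma 10.** The language $L_3$ is recognized by an HD-PDA.

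The resolver in the proof of Lem. 10 consults the set $A_1$. We must show that no other automaton avoids this, for instance by postponing the test until more input has been read.

Let $P$ be any PDA for $L_3$ with a resolver $\rho$. Let $N\ge1$, and put $y_N=c^Nd^Ne^N$. For every $t\ge1$, the word $a^ty_N$ is a prefix of a word in $L_3$: take a backward trace with two blocks and a large tuple $w$. Hence $\rho$ builds a finite run on $a^ty_N$. Let $C_t$ be its last configuration, and define

$$S_N=\{\,t\ \mid\ \text{for some } 1\le k<N,\text{ some run of } P \text{ on } a^tc^Nd^ke^k\text{ ends in } C_t\,\}.$$

Informally, $t\in S_N$ says that the configuration chosen by $\rho$ cannot certify test $0$.

**Lemma 11.** There is an $N$ such that $A_1\subseteq S_N$ and $A_0\cap S_N=\emptyset$.

**Theorem 4 (Resolvers).** The language $L_3$ is recognized by an HD-PDA, but no PDA for $L_3$ has a computable resolver. In particular, none has a resolver implemented by a pushdown transducer.

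*Proof.* The first claim is Lem. 10. If $\rho$ were computable, then $C_t$ could be computed from $t$. By Lem. 3(2), it is decidable whether a given word has a run ending in a given configuration. So $S_N$ would be decidable, contradicting Lem. 11 and Lem. 4(2). ∎

## 7 From Finite Words to Infinite Words

All our languages have the form $L\subseteq\Sigma_0^*\dashv$, where $\dashv$ is not in $\Sigma_0$. For such a language, put $L_\omega=L\cdot\dashv^\omega$. The ultimately periodic experiment $\dashv^\omega$ recovers $L$ from $L_\omega$.

**Lemma 12.** A PDA for $L$ can be effectively transformed into a Büchi $\omega$-PDA for $L_\omega$ whose only accepting state is a sink. Conversely, any $\omega$-PDA for $L_\omega$ can be effectively transformed into a PDA for $L$. Both transformations preserve determinism, the existence of a resolver, and the existence of a computable resolver.

**Theorem 5 (Infinite Words).** For history-deterministic $\omega$-PDAs, equivalence and determinizability are undecidable, even when acceptance is by a sink state. Both succinctness gaps are uncomputable. Some history-deterministic $\omega$-PDA recognizes a language for which no $\omega$-PDA has a computable resolver.

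*Proof.* Apply Lem. 12 to the languages used in Thm. 1–4. The map $L\mapsto L_\omega$ is injective, and both transformations change sizes by computable amounts. A decision procedure, a computable gap, or a computable resolver on infinite words would therefore give one for the corresponding languages of finite words. ∎

The statement on equivalence contrasts with the decidability result for deterministic weak $\omega$-PDAs [14].

## 8 Discussion and Future Work

Games with history-deterministic pushdown winning conditions can be solved without being given a resolver [12]. Thm. 4 shows that this feature is essential, since there may be no computable resolver even after changing the automaton.

Two related problems are not settled here. The first is whether it is decidable that an HD-PDA recognizes a *regular* language. Our reductions do not address it, because the winning track is still compared with unbounded data after the least breakpoint. The second is equivalence between an HD-PDA and a DPDA, since both automata in Thm. 1 use nondeterminism.

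# Appendix

We recall the encoding of counter machines in App. A and prove the lemmas of the framework in App. B. App. C contains the proofs on succinctness, App. D those on resolvers, and App. E the transfer to infinite words.

## A Encoding of Counter Machines

*Proof of Lem. 4.* Take a deterministic counter machine. Choose distinct primes $p_\ell$ for its locations and $r_j$ for its counters. Encode a configuration with location $\ell$ and counter values $v_j$ as $p_\ell\prod_j r_j^{v_j}$.

Suppose $n$ is divisible by exactly one prime $p_\ell$, and $\ell$ is not a halting location. The instruction at $\ell$, together with the divisibility of $n$ by the primes $r_j$, determines the next location $\ell'$ and the counter update. Let $\mu(n)$ be $p_{\ell'}/p_\ell$, multiplied by $r_j$ for an increment of counter $j$ and by $1/r_j$ for a decrement. For all other $n$, leave $\mu(n)$ undefined. Then $\mu(n)$ depends only on $n$ modulo the product of the chosen primes, and $g$ simulates one step of the machine.

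For part 1, add a counter that is incremented after every original instruction. The orbit of the initial code is then finite if the machine halts, and unbounded otherwise.

For part 2, take a machine that on input $i$ simulates the $i$-th program on $i$. If the result is $\sigma\in\{0,1\}$, it clears all counters and halts in a location $\ell_\sigma$. Otherwise it does not halt. Put $h_\sigma=p_{\ell_\sigma}$. The map from $i$ to the initial code reduces the sets $\{i\mid\varphi_i(i)=\sigma\}$ to the sets $A_\sigma$. The former two sets are recursively inseparable, and their union is $\Sigma^0_1$-hard. ∎

## B Proofs of Lem. 5 and Lem. 6

*Proof of Lem. 5.* The first entries of $\mathsf{lag}(x)$ and $\mathsf{mid}(x)$ agree because $n_1=1$. For $i<m$, put $\delta_i=n_{i+1}-\lambda_in_i$. Then

$$\mathsf{lead}(x)_i-\mathsf{mid}(x)_i=K\delta_i/\lambda_i,\qquad \mathsf{mid}(x)_{i+1}-\mathsf{lag}(x)_{i+1}=K\delta_i .$$

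If $j$ is the least breakpoint, both lexicographic comparisons are decided by the sign of $\delta_j$. This gives parts 1 and 2. If $x$ is exact, then $\mathsf{lag}(x)=\mathsf{mid}(x)$, and $\mathsf{lead}(x)$ differs from them only in its last entry $\infty$. This gives part 3.

In cases 1 and 2, one of $\mathsf{lag}(x)$ and $\mathsf{lead}(x)$ is strictly below $\mathsf{mid}(x)$, so $U_{\mathsf{mid}}(x)\subseteq E(x)$. In case 3, neither is, so $\mathsf{mid}(x)\notin E(x)$. ∎

*Proof of Lem. 6.* The automaton pushes its input up to $\#$. It marks the first letter from $\Lambda$ that it reads, which is $\lambda_m$. Meanwhile it runs a DFA for the reversal of $R$, and it reads $\#$ only if $x\in R$. At this point the stack holds $x$ with $\lambda_1$ on top.

On $\#$ the automaton chooses $\theta\in\Theta$ and starts a deterministic *checker* for $\theta$. The checker produces the entries of $\theta(x)$ in unary while popping the stack. It keeps the last two multipliers in its control.

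- For $\mathsf{mid}$, each $a$ of block $i$ contributes $K$ units to entry $i$.
- For $\mathsf{lag}$, entry $1$ is the constant $K$. For $i<m$, each $a$ of block $i$ contributes $K\lambda_i$ units to entry $i+1$.
- For $\mathsf{lead}$, block $1$ is discarded. Each $a$ of block $i+1$ contributes $K/\lambda_i$ units to entry $i$. Entry $m$ is treated as larger than any input block.

The mark on $\lambda_m$ tells the checker which entry is the last.

The checker matches units against input letters $a$, holding the boundedly many unmatched units in its control. At the first entry in which $w$ and $\theta(x)$ differ, it records which is larger. From then on it only discards one entry for each input letter $b$. After the $m$-th letter $b$, it reads $\dashv$ and enters a final state iff the outcome is $w>\theta(x)$, or $\theta=\mathsf{mid}$ and no difference was found. So the checker accepts exactly the words $w\dashv$ with $w\in U_\theta(x)$, and the automaton recognizes $L(R,\Theta)$.

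When $\#$ is read, the history determines $x$. The sets $U_\theta(x)$ with $\theta\in\Theta$ are upward closed, so one of them contains the others. The resolver chooses such a $\theta$. All other moves are deterministic, and the resulting run is accepting whenever the input is in $L(R,\Theta)$. ∎

## C Proofs of Lem. 7, Lem. 8 and Lem. 9

*Proof of Lem. 7.* Let $\ell_0$ be the maximal length of an exact forward trace, and let $T$ be the largest element of the orbit. Put $\ell=\ell_0+T+2$.

A forward trace $x$ with $|x|\ge\ell$ is not exact. Let $j$ be its least breakpoint. Its first $j$ blocks form an exact forward trace, and $\lambda_jn_j$ belongs to the orbit, so $\lambda_jn_j\le T$.

The first $\ell$ letters of $x$ contain these $j$ blocks, the letter $\lambda_{j+1}$, and at least $T+1$ further letters. Hence they either determine $n_{j+1}$ or show that $n_{j+1}>T$. In both cases they determine $j$ and whether it is short or long. ∎

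*Proof of Lem. 8(1).* By Lem. 7, the set $Y$ of forward traces whose least breakpoint is long is regular. Modify the automaton of Lem. 6 so that it also runs a DFA for the reversal of $Y$. On $\#$, it chooses $\mathsf{lag}$ if $x\in Y$ and $\mathsf{mid}$ otherwise. By Lem. 5, this is the track with the larger set. The result is a DPDA for $L_1(g,t)$. ∎

*Proof of Lem. 8(2).* Put $U(x)=U_{\mathsf{lag}}(x)\cup U_{\mathsf{mid}}(x)$. By Lem. 5, the least element of $U(x)$ is

$$
\nu(x)=\begin{cases}\mathsf{lag}(x)+(0,\dots,0,1)&\text{if the least breakpoint of } x \text{ is long},\\ \mathsf{mid}(x)&\text{otherwise.}\end{cases}
$$

Its last entry is positive.

We first extract the graph of $\nu$ from $D$. Let $L'$ be the right quotient of $L(D)$ by the word $b\dashv$, and put

$$G=\big(\mathrm{MIN}(L')\cap\Sigma^*a\big)\cdot b .$$

By Lem. 2, a grammar for $G$ can be computed from any DPDA $D$. Let $N(D)$ be its constant from Lem. 1.

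Assume now that $L(D)=L_1(g,t)$. Then $G$ consists of the words $x^R\#w$ such that $x\in R_{g,t}$, $w\in U(x)$, the last entry of $w$ is positive, and every decrease of that entry leaves $U(x)$. Decreasing the last entry by one gives the immediate lexicographic predecessor of $w$. Since $U(x)$ is upward closed, we get

$$G=\{x^R\,\#\,\nu(x)\mid x\in R_{g,t}\}.$$

Suppose that an exact forward trace $x$ has $n_i\ge N(D)$ for some $1<i<m$. Apply Lem. 1 to $x^R\#\mathsf{mid}(x)$, marking the letters $a$ of block $i$ of $x$. One of the two pumped factors is a nonempty power of $a$ inside this block. Call the other factor $u$.

The factor $u$ does not contain $\#$, so it lies on one side of $\#$. It contains neither $b$ nor a letter from $\Lambda$, because every word of $G$ has equally many letters of these two kinds. Hence $u\in a^*$. Write $x_r^R\#w_r$ for the word pumped with exponent $r$, so that $w_r=\nu(x_r)$ for all $r\ge0$. There are two cases.

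- *The factor $u$ is empty or lies left of $\#$.* Then $w_r$ does not depend on $r$, while block $i$ of $x_r$ grows without bound. So entry $i$ of $\mathsf{mid}(x_r)$ and entry $i+1$ of $\mathsf{lag}(x_r)$ both grow without bound. This contradicts $w_r=\nu(x_r)$.

- *The factor $u$ is nonempty and lies in entry $j$ of the tuple.* Then $x_r$ differs from $x$ only in block $i$. The least breakpoint of $x_0$ is $i-1$, and it is short. So $w_0=\mathsf{mid}(x_0)$, which differs from $\mathsf{mid}(x)$ exactly in entry $i$. Hence $j=i$. The least breakpoint of $x_2$ is also $i-1$, and it is long. Since $i<m$, entry $i$ of $\nu(x_2)$ equals $K\lambda_{i-1}n_{i-1}=Kn_i$. But entry $i$ of $w_2$ is $Kn_i+|u|$, a contradiction. ∎

*Proof of Lem. 9(1).* The equations $n_{i+1}=\lambda_in_i$ for odd $i$ involve disjoint pairs of blocks. A DPDA checks them by pushing $K\lambda_i$ symbols for each $a$ of block $i$ and popping $K$ symbols for each $a$ of block $i+1$. The same holds for even $i$. Thus $L_2(g,t)$ is the union of the languages of two DPDAs that can be computed from $(g,t)$.

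If the orbit is finite, take $\ell$ from Lem. 7. A DPDA stores up to $\ell$ letters in its control. If the trace is shorter than $\ell$, it decides by a finite table. Otherwise the stored prefix determines the parity of the least breakpoint of every forward trace extending it. This excludes one of the two DPDAs. The automaton simulates the other one, first on the stored letters and then on the remaining input. ∎

*Proof of Lem. 9(2).* Let $Z$ be the set of configurations of $P$ from which both $\dashv$ and $\#\dashv$ are accepted. Let $X$ be the set of words on which some run ends in $Z$. By Lem. 3, a grammar for $X$ can be computed from any PDA $P$. Let $N'(P)$ be its constant from Lem. 1.

Suppose $P$ is an HD-PDA for $L_2(g,t)$. If $x\in X$, then both $x\dashv$ and $x\#\dashv$ are accepted, so $x$ is an exact forward trace. Conversely, let $x$ be an exact forward trace. The resolver builds accepting runs on both words, and both runs extend the run that it builds on $x$. So $x\in X$.

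Thus $X$ is the set of exact forward traces. If the orbit is finite, then $X$ is finite, and Lem. 1 with all positions marked shows that its words are shorter than $N'(P)$. One of these words has $h$ blocks. ∎

## D Proofs of Lem. 10 and Lem. 11

*Proof of Lem. 10.* The automaton pushes $a^t$. On the first $c$ it chooses $\tau\in\{0,1\}$. It performs test $\tau$ on $y$ using the stack above $a^t$, removes the auxiliary symbols, and keeps the result in its control. It then pushes $\hat x$, while a DFA checks that $x$ is a backward trace and determines its type $\sigma$.

On $\#$ it starts one of the checkers from the proof of Lem. 6. The checkers for $\mathsf{lag}$ and $\mathsf{lead}$ are always available. The checker for $\mathsf{mid}$ is available iff $\tau=\sigma$ and the test was passed. This automaton recognizes $L_3$.

The resolver chooses $\tau=1$ if $t\in A_1$ and $\tau=0$ otherwise. On $\#$ it chooses an available track with the largest set. Consider an input in $L_3$.

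- If $w\in E(x)$, some available checker accepts.
- If $w\notin E(x)$, then $w\in U_{\mathsf{mid}}(x)$ and $y$ passes test $\sigma$. By Lem. 5, $x$ is exact, and by (1), $t\in A_\sigma$. Hence $\tau=\sigma$, so the checker for $\mathsf{mid}$ is available and accepts.

In both cases the chosen checker accepts too, because its set is the largest. ∎

*Proof of Lem. 11.* We apply Lem. 1 to a grammar that generates runs.

Extend $P$ by a fresh state $f$ and by $\epsilon$-transitions that lead from any final state to $f$ and there empty the stack, including $\bot$. Take the usual grammar whose terminals are transitions and whose nonterminal $[q,\gamma,p]$ generates exactly the transition sequences leading from $(q,\gamma)$ to $(p,\epsilon)$. With start symbol $[q_0,\bot,f]$, it generates the accepting runs of $P$ followed by their emptying steps. Let $N\ge1$ be its constant from Lem. 1.

For $t\in A_\sigma$, use (1) to choose an exact backward trace $x$ of type $\sigma$ with origin $t$. Put

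$$z=a^t\,y_N\,\hat x\,\#\,\mathsf{mid}(x)\dashv .$$

Since $y_N$ passes both tests, $z\in L_3$. The resolver builds an accepting run on $z$, and this run is in configuration $C_t$ just after the last $e$. By Lem. 5,

$$\mathsf{mid}(x)\notin E(x).\tag{2}$$

**The case $t\in A_0$.** Suppose some run on $a^tc^Nd^ke^k$ with $1\le k<N$ ends in $C_t$. Then $P$ accepts $a^tc^Nd^ke^k\,\hat x\,\#\,\mathsf{mid}(x)\dashv$. This word fails test $0$, so by (2) it is not in $L_3$. Hence $t\notin S_N$.

**The case $t\in A_1$.** Let $\pi$ be the run built on $z$, followed by its emptying steps. Mark the $N$ transitions that read $e$. Lem. 1 gives $\pi=\pi_1\pi_2\pi_3\pi_4\pi_5$ such that, for every $r\ge0$, the word $z^{(r)}$ read by $\pi_1\pi_2^r\pi_3\pi_4^r\pi_5$ is in $L_3$.

One of $\pi_2$ and $\pi_4$ contains a marked transition and lies between two other marked transitions. It therefore reads $e^s$ for some $1\le s<N$. Let $u$ be the word read by the other one.

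We claim that $u=d^s$. The word $u$ contains neither $\#$ nor $\dashv$, since each occurs once in every word of $L_3$. So $u$ lies on one side of $\#$. It contains neither $b$ nor a letter from $\Lambda$, since pumping must preserve the equality of their numbers. It does not contain two different letters among $a,c,d,e$, since otherwise $z^{(2)}$ would not have the form $a^+c^+d^+e^+$ before its first letter from $\Lambda$. Thus $u$ is a power of one of $a,c,d,e$, possibly empty.

Suppose $u\ne d^s$. Then for $r\neq1$, the word $z^{(r)}$ fails test $1$, while its trace $x_r$ still has type $1$. So its tuple $w_r$ must belong to $E(x_r)$. Each remaining possibility contradicts (2).

- *The word $u$ contains no $a$.* Then $x_0=x$ and $w_0=\mathsf{mid}(x)$, so $w_0\notin E(x_0)$.
- *The word $u\in a^+$ lies right of $\#$.* Then $x_0=x$ and $w_0<\mathsf{mid}(x)$. Since $E(x)$ is upward closed, $w_0\notin E(x_0)$.
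- *The word $u\in a^+$ lies left of $\#$.* Then $w_2=\mathsf{mid}(x)$, and $x_2$ arises from $x$ by lengthening one block. No entry of $\mathsf{lag}$ or $\mathsf{lead}$ decreases, so $E(x_2)\subseteq E(x)$. Hence $w_2\notin E(x_2)$.

This proves the claim.

The letters $d$ precede the letters $e$. So $\pi_2$ reads $d^s$, $\pi_4$ reads $e^s$, and the transition reading the last $e$ lies in $\pi_5$. The sequences $\pi_2\pi_3\pi_4$ and $\pi_3$ are generated by the same nonterminal $[q,\gamma,p]$. Replacing the former by the latter therefore leaves all configurations along $\pi_5$ unchanged.

In particular, the run $\pi_1\pi_3\pi_5$ is in $C_t$ just after its last $e$. At that point it has read $a^tc^Nd^{N-s}e^{N-s}$. Hence $t\in S_N$. ∎

## E Proof of Lem. 12

*Proof.* One construction serves both directions. Let $P$ be the given automaton. Put $z=\epsilon$ if $P$ is a PDA for $L$, and $z=\dashv^\omega$ if $P$ is an $\omega$-PDA for $L_\omega$. For $u\in\Sigma_0^*$, we have $u\dashv\ \in L$ iff $P$ accepts $u\dashv z$.

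By Lem. 3(1), the set $Z$ of configurations from which $z$ is accepted is effectively regular. So is the set of configurations from which a given $\dashv$-transition leads into $Z$. Annotate the stack for these sets as in Lem. 3(2).

Keep all transitions that do not read $\dashv$. Replace each $\dashv$-transition by one that enters a fresh state $f$ and is enabled exactly when the original transition would lead into $Z$. Make $f$ the only accepting state. The result is a PDA for $L$. Adding a $\dashv$-loop at $f$ gives a Büchi $\omega$-PDA for $L_\omega$.

No choices have been added, so determinism is preserved. Before the first $\dashv$, the runs of the old and new automata are in a computable one-to-one correspondence. If $u\dashv\ \in L$, a resolver for $P$ builds an accepting run on $u\dashv z$, and the first $\dashv$-transition of that run leads into $Z$. Making the corresponding choices therefore gives a resolver for the new automaton, which is computable if the original one is. ∎
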